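# Alexander modules of trigonal curves in arbitrary genus and gonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Üçer classified the genus-zero subgroups of the Burau group Bu₃ that are cut out by Alexander modules. We treat every genus and every gonality. For modules on which $t^3-1$ is invertible, only finitely many such subgroups have a given gonality. For arbitrary modules, the subgroups of bounded gonality fall, up to bounded index, into two families, coming from elliptic curves and from Fermat quotients. Each genus $g\ge2$ occurs finitely often, with index $O(g)$. We deduce torsion bounds for trigonal curves that depend only on the gonality of the base.

## 1. Introduction

### Setting

Let $\Lambda=\mathbb Z[t^{\pm1}]$, $q=-t$, $M=\Lambda^2$ and $\Gamma=PSL_2(\mathbb Z)$. The Burau group $G=\mathrm{Bu}_3\subset GL_2(\Lambda)$ is generated by the scalar $t$ and by
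$$\sigma_1=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad \sigma_2=\begin{pmatrix}1&0\\-q&q\end{pmatrix}.$$
Setting $q=1$ gives an epimorphism $c\colon G\to\Gamma$ with kernel $\langle t\rangle$ [U1, §2.2].

For a subgroup $H\subset G$ and a quotient module $e\colon M\to A$, put
$$V(H)=\sum_{h\in H}(h-1)M,\qquad A(H)=M/V(H),\qquad H(A)=\{g\in G: eg=e\}.$$
The module $A(H)$ is the *Alexander module* of $H$. Write $T(H)$ for its $\mathbb Z$-torsion. Subgroups of the form $H(A)$ are called *saturated*. Every $H$ lies in the saturated subgroup $H(A(H))$, which has the same Alexander module and equals $H$ when $H$ is saturated.

For $K\subset\Gamma$ of finite index, let $X_K$ be the compactification of $K\backslash\mathbb H$. Call $H$ *cofinite* if $\mu(H)=[\Gamma:c(H)]$ is finite. Its genus $g(H)$ and its gonality are those of $X_{c(H)}$. Genus zero is the same as gonality one.

### Previous results

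A non-isotrivial trigonal curve over $\mathbb P^1$ has monodromy of genus zero. Using this, Degtyarev classified the dihedral covers [D1] and the roots of the Alexander polynomials in all characteristics [D2, D3]. He also found infinite series of subgroups of genus at most 1 at $t^2+t+1=0$ [D2].

The main theorem of [U1] is a finite list of the genus-zero subgroups $H(A)$, where $A$ is local at $\mathfrak m=(p,t+1)$ and $p$ is odd. Üçer's thesis [U2] completes the classification of the monodromy Alexander modules of non-isotrivial trigonal curves. We claim nothing new in genus zero.

Beyond genus zero, the results we know concern special quotients or fixed families.

- At $t=-1$ one gets congruence subgroups, whose genus and gonality grow linearly with the index (Zograf [Z], Abramovich [A]).
- Quotients that are fields are closely related to triangular modular curves of prime level. Duque-Rosero and Voight [DV] prove finiteness for these in each genus.
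- Ellenberg–Hall–Kowalski [EHK] and Cadoret–Tamagawa [CT] prove growth of gonality for suitable fixed representations reduced modulo $\ell$, respectively $\ell^n$.
- Looper and Yap [LY] bound the torsion of traceless abelian varieties of fixed dimension in terms of the gonality of the base.

Here $\Lambda$ has dimension two, its quotients need not be reduced, and the order of $t$ is unbounded.

### New results

**Theorem A.** *For every $\gamma$, there are only finitely many cofinite subgroups $H(A)$ of gonality at most $\gamma$ such that $t^3-1$ acts invertibly on $A$.*

*The hypothesis is sharp. For every maximal ideal $\mathfrak m\ni t^3-1$, the $\mathfrak m$-local modules give infinitely many subgroups of genus at most 1.*

Every module in the main theorem of [U1] satisfies this hypothesis. So the finiteness proved there holds for every gonality and for a much larger class of modules.

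To treat all modules, write $\Phi_N=\Phi_N(q)$ for the cyclotomic polynomials. In particular $\Phi_2=1-t$ and $\Phi_6=t^2+t+1$. Put
$$W=\sigma_1\sigma_2-\sigma_2\sigma_1=\begin{pmatrix}-q&q-1\\q^2-q&q\end{pmatrix},\qquad V_0=\Phi_2\Phi_3\Phi_4\Phi_5\,WM.$$
Let $\Gamma_N$ be the normal closure of $c(\sigma_1)^N$ in $\Gamma$. Thus $\Gamma_2=\Gamma(2)$.

**Theorem B.** *As $H$ ranges over all cofinite subgroups, $A(H)/T(H)$ takes finitely many values.*

*For every $\gamma$ there are a constant $C$, an ideal $J\subset\Lambda$ of finite index, and a finite set $\mathcal X$ of epimorphisms $\Gamma_2\to\mathbb Z$, such that every saturated cofinite $H$ of gonality at most $\gamma$ satisfies (E) or (F):*

**(E)** *$V(H)\supset(t^2+t+1)JV_0$, $\ |(t^2+t+1)T(H)|\le C$, and $[\Gamma_6:\Gamma_6\cap c(H)]\le C$.*

**(F)** *$V(H)\supset(t-1)JV_0$, $\ |(t-1)T(H)|\le C$, and $[\ker\chi:\ker\chi\cap c(H)]\le C$ for some $\chi\in\mathcal X$.*

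*Conversely, either index condition bounds the gonality in terms of $C$ and $\mathcal X$. For $\gamma\ge2$, neither alternative can be omitted.*

By saturation, the assertions about $V(H)$ and $T(H)$ hold for all cofinite $H$ of gonality at most $\gamma$.

**Theorem C.**

1. *There is an absolute constant $C$ such that $\mu(H)\le C\,(g(H)-1)$ for every saturated cofinite $H$ of genus at least 2. The number of saturated cofinite subgroups of genus $g$ is finite if and only if $g\ge2$.*
2. *Let $\varepsilon>0$. Among the cofinite $H=H(A)$ with $t^3-1$ invertible on $A$, all but finitely many satisfy $\mu(H)\le(84+\varepsilon)(g(H)-1)$. The constant 84 is optimal.*

Now let $B$ be a smooth projective curve and $B^\circ\subset B$ a nonempty affine open subset. Let $F(y)$ be a monic cubic over $\mathcal O(B^\circ)$ whose discriminant vanishes nowhere and whose $j$-invariant is nonconstant. Put $U=\{F\ne0\}\subset B^\circ\times\mathbb C$. The complement of any non-isotrivial trigonal curve over $B$ has this form after removing the distinguished section and finitely many fibres.

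**Corollary D.** *Let $\varphi\colon\pi_1(U)\to\mathbb Z$ send the meridians of $\{F=0\}$ to 1. Let $T$ be the $\mathbb Z$-torsion of the Alexander module $(\ker\varphi)^{\rm ab}$. Then one of the groups $(t-1)T$ and $(t^2+t+1)T$ has order bounded in terms of the gonality of $B$ alone.*

The proofs use compactness. The constants other than 84 are therefore not explicit, and we do not reproduce the genus-zero tables.

The main idea is to take limits of random conjugates of subgroups, in the manner of Benjamini and Schramm [BS]. Because $\Lambda$ is Noetherian, these limits are atomic. Korevaar's annulus method [K, GNY] and a Castelnuovo argument going back to Tamagawa [T] (see also [P, CT]) then determine the atoms.

## 2. Noetherian families of subgroups

A set $\mathcal F$ of subgroups of $\Gamma$ is a *Noetherian family* if it is closed under conjugation and under arbitrary nonempty intersections, and satisfies the ascending chain condition. We topologize the set of subgroups as a closed subset of $\{0,1\}^\Gamma$.

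**Lemma 1.** *Let $K_i\in\mathcal F$ have finite index, and let $\pi_i$ be the uniform probability measure on the conjugacy class of $K_i$. Along a subsequence, $\pi_i$ converges weakly to a countable convex combination $\pi$ of uniform measures on finite conjugacy classes. If $L$ is an atom of $\pi$, then $K_i$ contains a conjugate of $L$ for all large $i$ in the subsequence.*

*Proof.* By the chain condition, each $L\in\mathcal F$ is the smallest member of $\mathcal F$ containing some finite set. Hence $\mathcal F$ is countable, and $\{K\in\mathcal F:K\supset L\}$ is open in $\mathcal F$.

If $L_i\in\mathcal F$ converge to $L$, then $L=\bigcup_n\bigcap_{i\ge n}L_i$. This ascending union stabilizes, so $L\in\mathcal F$. Thus $\mathcal F$ is compact.

A subsequential limit $\pi$ is therefore a conjugation-invariant probability measure on a countable set. Its atoms have finite orbits. The last assertion follows from the openness noted above. ∎

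### Bounded gonality

Call $L\subset\Gamma$ *flat* if it is normal in a finite-index subgroup $\Delta\subset\Gamma$ with $\Delta/L\cong\mathbb Z^k$, where either

- $k\le1$, or
- $k=2$ and $L$ contains every parabolic element of $\Delta$.

There are countably many flat subgroups.

**Theorem 2.** *Let $K_i$ be finite-index members of a Noetherian family, with $X_{K_i}$ of gonality at most $\gamma$. Then some flat subgroup is contained in $K_i$ for infinitely many $i$.*

Fix a finite symmetric generating set $\Sigma$ of $\Gamma$. For a function $v$ on a Schreier graph $K\backslash\Gamma$, put
$$\mathcal E(v)=\sum_{x}\sum_{s\in\Sigma}|v(xs)-v(x)|^2.$$
We use two published results.

**Annuli** [GNY, Theorem 1.1]. There is $c_0>0$ with the following property. For every finite non-atomic Borel measure $\nu$ on the round sphere $S^2$ and every $n$, there are $n$ annuli $\{r\le d(\cdot,a)<R\}$, each of measure at least $c_0\nu(S^2)/n$, whose doubles $\{r/2\le d(\cdot,a)<2R\}$ are pairwise disjoint. The value $r=0$ is allowed.

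**Sobolev inequality** (Gromov's theorem [G] with Varopoulos's inequality [VSC, Chapter VI]). If a finitely generated group is not virtually $\mathbb Z^k$ with $k\le2$, then $\|v\|_6^2\le C\mathcal E(v)$ for all finitely supported functions $v$ on its Cayley graph.

We also use that a nonconstant map of curves $X\to Y$ of degree $d$ gives $\operatorname{gon}Y\le\operatorname{gon}X\le d\operatorname{gon}Y$; see [P].

**Lemma 3.** *There is a constant $C_0$ with the following property. Let $X_K$ have gonality at most $\gamma$, let $P\subset K\backslash\Gamma$ be nonempty, and let $n\ge1$. Then there are functions $v_1,\dots,v_n\colon K\backslash\Gamma\to[0,1]$ with disjoint supports such that*
$$\mathcal E(v_j)\le C_0\gamma,\qquad \#\{x\in P:v_j(x)=1\}\ge\frac{|P|}{C_0n}-C_0\gamma .$$

*Proof.* Fix a small disc $D\subset\mathbb H$. For $x=Kg$, let $m_x$ be the image in $X_K$ of the area measure on $gD$, normalized to have mass 1. Choose a nonconstant holomorphic map $f\colon X_K\to S^2$ of degree at most $\gamma$. Apply the annulus theorem to $\nu=f_*\sum_{x\in P}m_x$.

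For each annulus take the radial, piecewise linear function equal to 1 on the annulus and to 0 outside its double. Its Dirichlet integral is at most $8\pi$. Let $u_j$ be its pullback under $f$. Then $\sum_ju_j\le1$, and conformal invariance gives $\int|\nabla u_j|^2\le8\pi\gamma$.

Put $\bar u_j(x)=\int u_j\,dm_x$. Choose a relatively compact disc $D^+\subset\mathbb H$ containing $D$ and all $sD$ with $s\in\Sigma$. Apply the Poincaré inequality on $gD^+$ and sum over the cosets $Kg$. The translates of $D^+$ have bounded overlap, so
$$\mathcal E(\bar u_j)+\sum_x\int|u_j-\bar u_j(x)|^2\,dm_x\le C_1\gamma, \tag{1}$$
with $C_1$ independent of $K$.

Set $v_j=\min(1,\max(0,4\bar u_j-2))$. The supports $\{\bar u_j>1/2\}$ are disjoint, and $\mathcal E(v_j)\le16C_1\gamma$. If $v_j(x)<1$, then $\bar u_j(x)<3/4$, and so
$$m_x\{u_j=1\}\le16\int|u_j-\bar u_j(x)|^2dm_x.$$
Summing over $P$ and using (1) gives
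$$c_0|P|/n\le\#\{x\in P:v_j(x)=1\}+16C_1\gamma.\qquad∎$$

*Proof of Theorem 2.* Pass to a subsequence as in Lemma 1. Let $L$ be an atom, of mass $2\eta$. Since $L$ has finitely many conjugates, it suffices to show that $L$ is flat. Its normalizer $N(L)$ has finite index in $\Gamma$. Put $Q=N(L)/L$.

*Step 1: $Q$ is virtually $\mathbb Z^k$ with $k\le2$.* Suppose not. The group $Q$ acts freely on the graph $L\backslash\Gamma$ with finitely many orbits. Applying the Sobolev inequality on each orbit gives
$$\|v\|_6^2\le C_2\,\mathcal E(v) \tag{2}$$
for finitely supported $v$ on $L\backslash\Gamma$. Since $L$ has infinite index, $\mu_i=[\Gamma:K_i]$ tends to infinity.

Fix a large number $b$ and put $s=2C_0b/\eta$. Let $P_i\subset K_i\backslash\Gamma$ consist of the points whose labelled ball of radius $s+1$ is isomorphic to the corresponding ball about the base point of $L\backslash\Gamma$. This is an open and closed condition on the stabilizer of the point. Hence $|P_i|\ge\eta\mu_i$ for large $i$.

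Apply Lemma 3 with $n=\lfloor|P_i|/(C_0b)\rfloor$. For large $i$, one of the resulting functions $v$ has support of size at most $\mu_i/n\le s$. It equals 1 at no fewer than $b-C_0\gamma$ points of $P_i$.

Each connected component $Z$ of its support that meets $P_i$ can be copied, together with its neighbours, into $L\backslash\Gamma$. If $v=1$ at $b_Z$ points of $Z$, then (2) gives $b_Z^{1/3}\le C_2\mathcal E(v1_Z)$. Energy is additive over these components, so
$$(b-C_0\gamma)^{1/3}\le\sum_Zb_Z^{1/3}\le C_2C_0\gamma .$$
This is false for large $b$.

So there is a finite-index subgroup $\Delta$ with $\Delta/L\cong\mathbb Z^k$ and $k\le2$.

*Step 2: if some parabolic element $\tau\in\Delta$ is not in $L$, then $k\le1$.* Conjugate the $K_i$ so that $K_i\to L$ and $K_i\supset L$. Replace $K_i$ by $K_i\cap\Delta$. The curves $X_i=X_{K_i}$ now have gonality at most $\gamma'=\gamma[\Gamma:\Delta]$. They are Galois covers of $X_\Delta$ with abelian groups $Q_i=\Delta/K_i$. The order of $\tau$ in $Q_i$ tends to infinity.

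Take a nonconstant function of degree at most $\gamma'$ on $X_i$. Its $Q_i$-translates generate the function field of a curve $Y_i$, and the map $X_i\to Y_i$ has degree at most $\gamma'$.

The genus of $Y_i$ is bounded. Indeed, when the translates are adjoined one at a time, the field grows at most $\log_2\gamma'$ times. By the Castelnuovo–Severi inequality, each such step replaces the genus $g$ by at most $\gamma'g+\gamma'^2$.

The kernel of $Q_i\to\operatorname{Aut}Y_i$ has order at most $\gamma'$. Thus $\tau$ acts on $Y_i$ with order tending to infinity, and it fixes the image of its cusp. On a curve of bounded positive genus, point stabilizers have bounded order. Hence $Y_i=\mathbb P^1$ for large $i$.

The image of $Q_i$ is then a large finite abelian subgroup of $PGL_2(\mathbb C)$. So it is cyclic, of order $n_i\to\infty$, and it acts by rotations in a suitable coordinate $z_i$.

The function $f_i=z_i^{n_i}$ descends to $X_\Delta$, where it has degree at most $\gamma'$. On $\mathbb H$, the orders of its zeros and poles are divisible by $n_i$ and are at most $3\gamma'$. So for large $i$ its divisor is supported at the cusps. There are finitely many such divisors. After passing to a subsequence and rescaling $z_i$, all $f_i$ equal one function $f$.

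Define $\chi\colon\Delta\to\mathbb Z$ by $\log f(gw)=\log f(w)+2\pi\sqrt{-1}\,\chi(g)$ for $w\in\mathbb H$. Any $g\in\ker\chi$ fixes every $z_i$. Hence $g^{\gamma'!}\in\bigcap_iK_i=L$. Since $\Delta/L$ is torsion-free, $g\in L$. So $\Delta/L$ is cyclic. ∎

### Small genus

For a subgroup $K\subset\Gamma$ and $x\in G$, let $o_K(x)$ be the least $n\ge1$ with $c(x)^n\in K$, or $\infty$ if there is none. Put
$$\theta(K)=\frac1{o_K(\sigma_1\sigma_2)}+\frac1{o_K(\sigma_1\sigma_2\sigma_1)}+\frac1{o_K(\sigma_1)}-1 .$$
The first two elements have orders 3 and 2 in $\Gamma$. The function $\theta$ is continuous.

If $K$ has finitely many conjugates, let $\bar\theta(K)$ be the average of $\theta$ over them. For $K$ of finite index, the Riemann–Hurwitz formula gives
$$\bar\theta(K)=\frac{2-2g(X_K)}{[\Gamma:K]}. \tag{3}$$
It also shows that this number does not decrease when $K$ is enlarged. By (3), finite-index subgroups containing $\Gamma_6$ have genus at most 1.

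**Lemma 4.**

(a) *Let $K_i$ be finite-index members of a Noetherian family with $\liminf\bar\theta(K_i)\ge a$. Then some $L$ with finitely many conjugates and $\bar\theta(L)\ge a$ is contained in $K_i$ for infinitely many $i$.*

(b) *If $L$ has finitely many conjugates and $\bar\theta(L)\ge0$, then every finite-index $K\supset L$ has genus at most 1.*

*Proof.* (a) In Lemma 1 we have $\int\theta\,d\pi\ge a$. So some conjugacy class of atoms has average at least $a$.

(b) Let $Y$ be $L\backslash\mathbb H$ with its cusps of finite width filled in. The group $Q=N(L)/L$ acts properly discontinuously on $Y$. The quotient is an orbifold of finite type. Counting its points over the three special points of $X_\Gamma$, each weighted by the reciprocal of its isotropy order, shows that its orbifold Euler characteristic is $[\Gamma:N(L)]\,\bar\theta(L)\ge0$.

By uniformization, the universal cover of $Y$ is $\mathbb C$ or $\mathbb P^1$. The nonconstant holomorphic map $Y\to X_K$ then forces $g(X_K)\le1$. ∎

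## 3. Reduction to a Noetherian family

Write $\tilde L=c^{-1}(L)$ for $L\subset\Gamma$. A prime on a group denotes its commutator subgroup, and $[x,y]=xy-yx$ for matrices. With $[n]=1+q+\dots+q^{n-1}$, direct calculation gives
$$\sigma_j^n=1+[n](\sigma_j-1),\qquad\det W=-q\Phi_6. \tag{4}$$

The row $(q-1,\,1)$ identifies $M/WM$ with $\Lambda/\Phi_6$. The submodule $WM$ is $G$-invariant, and both $\sigma_j$ act on the quotient as $q$.

Let $G_N$ be the normal closure of $\sigma_1^N$ in $G$. By (4), it is trivial modulo $\Phi_N$. For $2\le N\le5$ the triangle group $\Gamma/\Gamma_N$ is finite, so $G$ has finite image modulo $\Phi_N$. Now $M/V_0$ embeds in $M/WM\times\prod_{N=2}^5M/\Phi_NM$. Hence $G$ acts on $M/V_0$ through a finite group.

We will use the following observation.

(∗) *Let a group act on a finitely generated $\Lambda$-module $E$, preserving a finite submodule $E_0$. If it acts on $E/E_0$ through a finite group, then it acts on $E$ through a finite group.*

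This holds because $\operatorname{Hom}_\Lambda(E,E_0)$ is finite. In particular, $G$ acts on $M/JV_0$ through a finite group for every ideal $J$ of finite index.

Call a prime $\mathfrak p\subset\Lambda$ *ordinary* if it is neither maximal nor one of $(\Phi_2),\dots,(\Phi_6)$. Let $\Bbbk_{\mathfrak p}$ be an algebraic closure of the fraction field of $\Lambda/\mathfrak p$. The next lemma is standard in characteristic zero; compare [FK].

**Lemma 5.** *If $\mathfrak p$ contains neither $\Phi_2$ nor $\Phi_6$, then $G$ preserves no line and no pair of lines in $\Bbbk_{\mathfrak p}^2$. If $\mathfrak p$ is ordinary, then $\Gamma$ has Zariski-dense image in $PGL_2(\Bbbk_{\mathfrak p})$.*

*Proof.* An invariant line forces $\det W=0$, hence $\Phi_6\in\mathfrak p$. If a pair of lines is permuted nontrivially, then both of the conjugate generators $\sigma_j$ swap the lines. This forces $\operatorname{tr}\sigma_1=\Phi_2\in\mathfrak p$.

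A proper closed subgroup of $PGL_2$ is finite or preserves a point or a pair of points of $\mathbb P^1$. So it remains to exclude finite image. In that case some $\sigma_1^n$ is scalar, so $[n]\in\mathfrak p$. As $\mathfrak p$ is not maximal, $\mathfrak p=(\Phi_N)$ for some $N\ge2$. The characteristic is then zero, so the image is $A_4$, $S_4$ or $A_5$. The element $\sigma_1$ has order $N$ in it. Thus $N\le5$, a contradiction. ∎

Call $L\subset\Gamma$ *thick* if it has finitely many conjugates and has nontrivial image in $PGL_2(\Bbbk_{\mathfrak p})$ for every ordinary $\mathfrak p$.

Flat subgroups are thick, because a Zariski-dense subgroup of $PGL_2$ is not virtually abelian.

A subgroup $L$ with finitely many conjugates and $\bar\theta(L)>-1/42$ is also thick. Indeed, none of $\sigma_1\sigma_2$, $\sigma_1\sigma_2\sigma_1$, $\sigma_1,\dots,\sigma_1^6$ is scalar modulo an ordinary prime. So any subgroup with trivial image there has $\theta\le\frac13+\frac12+\frac17-1=-\frac1{42}$.

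Put $\Psi=\Phi_2\Phi_3\Phi_4\Phi_5\Phi_6$.

**Lemma 6.** *If $L$ is thick, then $V(\tilde L')\supset J\Psi^mM$ for some $m$ and some ideal $J$ of finite index.*

*Proof.* Suppose an ordinary prime $\mathfrak p$ lies in the support of $A(\tilde L')$. Then $\tilde L'$ fixes a nonzero linear form on $\Bbbk_{\mathfrak p}^2$. So $L$ has solvable image in $PGL_2(\Bbbk_{\mathfrak p})$.

The Zariski closure of this image is normalized by $N(L)$, whose image is dense by Lemma 5. Since $PGL_2(\Bbbk_{\mathfrak p})$ is simple, the image of $L$ is trivial. This contradicts thickness.

Hence each minimal prime over $\operatorname{Ann}A(\tilde L')$ is maximal or is one of $(\Phi_2),\dots,(\Phi_6)$. The annihilator contains a product of powers of these primes. Finally, a product of maximal ideals of $\Lambda$ has finite index. ∎

**Proposition 7.** *Let $H_i$ be saturated cofinite subgroups, and put $K_i=c(H_i)$.*

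(a) *If the gonalities are bounded, then some flat subgroup is contained in $K_i$ for infinitely many $i$.*

(b) *If $\liminf\bar\theta(K_i)\ge a>-1/42$, then some thick $L$ with $\bar\theta(L)\ge a$ is contained in $K_i$ for infinitely many $i$.*

*Proof.* For a unital $\Lambda$-subalgebra $S\subset\operatorname{End}M$, the set $G\cap S$ contains $\langle t\rangle$ and is a subgroup by the Cayley–Hamilton theorem. The groups $c(G\cap S)$ are closed under conjugation and intersection. Each is determined by the $\Lambda$-span of its preimage in the Noetherian module $\operatorname{End}M$. So they form a Noetherian family.

Let $S_i$ be the $\Lambda$-span of $H_i$, and put $\hat K_i=c(G\cap S_i)\supset K_i$. The hypothesis of (a) or (b) passes to $\hat K_i$. By Theorem 2 or Lemma 4(a), after taking a subsequence, all $\hat K_i$ contain one thick subgroup $L$.

Let $e_i\colon M\to A(H_i)$ be the projection. Then $e_ix\in\Lambda e_i$ for all $x\in S_i$. Hence $e_ixy=e_iyx$ for $x,y\in\tilde L$, and so $\tilde L'$ fixes $e_i$. By Lemma 6, all $V(H_i)$ contain $IM$ for one ideal $I=J\Psi^m$. Being saturated, all $H_i$ contain the kernel $G(I)$ of $G\to GL_2(\Lambda/I)$.

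We claim that $G/G(I)$ satisfies the ascending chain condition on subgroups. For $2\le N\le6$, a finite-index subgroup of $G$ is unitriangular modulo $\Phi_N$. For $N\le5$ this holds because the image is finite. For $N=6$ the image is triangular, with roots of unity on the diagonal.

This subgroup acts unipotently on $(M/\Phi_N^mM)\otimes\mathbb Q$. It follows that the image of $G$ in $GL_2(\Lambda/\Psi^m)$ is virtually nilpotent. It is finitely generated, so it satisfies the chain condition. The group $G/G(I)$ maps onto it with finite kernel, which proves the claim.

Thus the subgroups of $\Gamma$ containing $c(G(I))$ form a Noetherian family, and the $K_i$ themselves belong to it. Apply Theorem 2 or Lemma 4(a) again. ∎

## 4. Relations forced by a flat subgroup

For $L\subset\Gamma$, define
$$V_L=\bigcap_{H:\ c(H)\supset L}V(H).$$
If $c(H)\supset L$ and $e\colon M\to A(H)$ is the projection, then
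$$ex\in\langle t\rangle e\qquad\text{for all }x\in\tilde L. \tag{5}$$
In particular $V_L\supset V(\tilde L')$. We say that an inclusion of submodules holds *at $\Phi_N$* if it holds after localizing at the prime $(\Phi_N)$.

**Lemma 8.** *Let $2\le N\le6$, and let $x,y\in\tilde L$ be congruent to 1 modulo $\Phi_N$. Then $\Phi_N^{-1}[x^{60},y^{60}]M\subset V_L$.*

*Proof.* Write $x^{60}=1+\Phi_ND_1$ and $y^{60}=1+\Phi_ND_2$. Since $\Phi_N$ divides $t^{60}-1$, (5) gives $\Phi_NeD_j=\lambda_j\Phi_Ne$ for some $\lambda_j\in\Lambda$. Therefore $\Phi_Ne[D_1,D_2]=0$. ∎

### The primes $\Phi_2,\dots,\Phi_5$

Fix $2\le N\le5$ and a primitive $N$-th root of unity $\zeta$. At $q=\zeta$, the finite image of $G$ preserves a positive definite Hermitian form. Let $\mathfrak h\cong\mathbb R^3$ be the space of traceless Hermitian operators for this form.

The group $\Gamma$ acts on $\mathfrak h$ by rotations, and an element acts trivially exactly when it is scalar at $\zeta$. If $a,b\in\mathfrak h$ are independent, then $[a,b]$ is a nonzero complex multiple of their cross product. Nonzero elements of $\mathfrak h$ are invertible. So both $[a,b]$ and $[a,[a,b]]$ are invertible.

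The map
$$D(x)=\frac{x-1}{\Phi_N}\Big|_{q=\zeta}$$
is a conjugation-equivariant homomorphism from $G_N$ to the additive group of matrices. By (4), $D(\sigma_1^N)$ is a nonzero scalar $\kappa$ times an orthogonal projection of rank one. Hence $\kappa^{-1}D$ takes Hermitian values.

The traceless part of $\kappa^{-1}D$ vanishes on scalars. It therefore defines an equivariant homomorphism
$$d\colon\Gamma_N\to\mathfrak h .$$
We also write $d(x)$ for $d(c(x))$. The vectors $d(\sigma_1^N)$ and $d(\sigma_2^N)$ are independent, because $W(\zeta)\ne0$.

- For $N=2$, the group $\Gamma_2$ is free on the images of $\sigma_1^2$ and $\sigma_2^2$. So $d$ identifies $\Gamma_2^{\rm ab}$ with a lattice in a plane.
- For $N=3,4,5$, an invariant line in $\mathfrak h$ would give an invariant pair of eigenlines, contrary to Lemma 5. So $\mathfrak h$ is irreducible and is spanned by $d(\Gamma_N)$.

Let $r_N(L)$ be the dimension of the real span of $d(L\cap\Gamma_N)$. Applying Lemma 8 to $x,y$ with $d(x),d(y)$ independent gives
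$$r_N(L)\ge2\quad\Longrightarrow\quad V_L\supset\Phi_NM\ \text{ at }\Phi_N. \tag{6}$$

### The prime $\Phi_6$

Elements of $G'$ have determinant 1. So $c$ maps $G'$ isomorphically onto $\Gamma'$, which is free of rank two.

**Lemma 9.** *If $x\in G'$ has nonzero class in $(G')^{\rm ab}\cong\mathbb Z^2$, then $\Phi_6$ divides $\operatorname{tr}x-2$ exactly once, and $x\not\equiv1\pmod{\Phi_6}$.*

*Proof.* Write $\Phi=\Phi_6$. Use the basis $m_1=(1,1-q)^T$, $m_2=(0,1)^T$, for which $WM=\langle m_1,\Phi m_2\rangle$. In this basis both $\sigma_j$ are upper triangular modulo $\Phi$, with diagonal $(1,q)$. So for $x\in G'$,
$$x-1=\begin{pmatrix}\Phi\,*&\alpha(x)\\ \Phi\,\beta(x)&\Phi\,*\end{pmatrix},\qquad \operatorname{tr}x-2=-\det(x-1)\equiv\Phi\,\alpha(x)\beta(x)\pmod{\Phi^2}.$$

Modulo $\Phi$, both $\alpha$ and $\beta$ are homomorphisms $G'\to\Lambda/\Phi$. Conjugation by $\sigma_1$ multiplies them by $q^{-1}$ and $q$ respectively, so their images are ideals. These ideals are nonzero, because $\operatorname{tr}(\sigma_1\sigma_2^{-1})-2=\Phi/q$. They therefore have rank two, and both homomorphisms are injective on $(G')^{\rm ab}$. ∎

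**Proposition 10.** *Let $L$ be flat. Then $r_2(L)\in\{1,2\}$, and there is an ideal $J$ of finite index such that:*

(a) *if $L$ has finite index, then $V_L\supset JV_0$;*

(b) *if $r_2(L)=2$, then $V_L\supset\Phi_6JV_0$;*

(c) *if $r_2(L)=1$, then $V_L\supset\Phi_2JV_0$, and $L$ contains a finite-index subgroup of $\ker\chi$ for some epimorphism $\chi\colon\Gamma_2\to\mathbb Z$.*

*Proof.* Let $\Delta/L\cong\mathbb Z^k$ as in the definition of flatness. An ideal of $\Lambda$ contained in no non-maximal prime has finite index. So it suffices to prove the inclusions, without $J$, at each non-maximal prime. At ordinary primes they follow from Lemma 6.

*The primes $\Phi_N$ with $N\le5$.* If $k\ne1$, then $L$ contains a power of every parabolic element, so $d(L\cap\Gamma_N)$ has the same span as $d(\Gamma_N)$. If $k=1$, its span has codimension at most one there. Thus $r_N(L)\ge2$, and (6) applies, except when $N=2$ and $k=r_2(L)=1$.

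In that case choose $x\in\tilde L\cap G_2$ and $z\in\tilde\Delta\cap G_2$ with $d(x),d(z)$ independent. Put $y=xzx^{-1}z^{-1}\in\tilde L\cap G_2$. Then
$$y\equiv1+\Phi_2^2[D(x),D(z)]\pmod{\Phi_2^3}.$$
Hence $\Phi_2^{-3}[x^{60},y^{60}]$ has entries in $\Lambda$. Its value at $q=-1$ is the invertible matrix $3600\kappa^3[d(x),[d(x),d(z)]]$. Lemma 8 gives $V_L\supset\Phi_2^2M$ at $\Phi_2$.

*The prime $\Phi=\Phi_6$, when $k=2$.* Choose a positive multiple $n$ of 6 with $\sigma_1^n,\sigma_2^n\in\tilde L$. Lemma 8 gives $V_L\supset\Phi^{-1}[60n]^2WM$. Since $\Phi$ divides $[60n]$ exactly once, $V_L\supset\Phi WM$ at $\Phi$.

*The prime $\Phi=\Phi_6$, when $k\le1$.* The group $\Delta\cap\Gamma'$ has image of rank two in $(\Gamma')^{\rm ab}$. So some element of $\tilde L\cap G'$ has nonzero class. Let $x$ be its 60th power. By Lemma 9, $\operatorname{tr}x-2=\Phi b$ with $b\notin(\Phi)$.

Let $c(H)\supset L$ and $A=A(H)$. By (5), $ex=ue$, where $u=1+\lambda\Phi$ is a power of $t$. So $A$ is annihilated by
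$$\det(x-u)=(u-1)^2-u(\operatorname{tr}x-2)=\Phi(\lambda^2\Phi-ub).$$
Thus $b$ acts on $\Phi A$ as a multiple of $\Phi$.

By Lemma 6, $f\Phi^mA=0$ for some $m$ and some $f\notin(\Phi)$, both independent of $H$. Therefore $fb^m\Phi A=0$, and consequently $fb^me(x-1)=0$. Since $fb^m$ does not depend on $H$,
$$V_L\supset\Phi M+(x-1)M\quad\text{at }\Phi.$$
At $\Phi$, the module $WM/\Phi M$ has length one, and $(x-1)M$ lies in $WM$ but not in $\Phi M$. Hence $V_L\supset WM$ at $\Phi$. This proves all three inclusions.

Finally, in case (c), choose an epimorphism $\chi\colon\Gamma_2\to\mathbb Z$ vanishing on $L\cap\Gamma_2$. It is nonzero on the cyclic group $(\Delta\cap\Gamma_2)/(L\cap\Gamma_2)$, hence injective on it. So $L\supset\Delta\cap\ker\chi$. ∎

## 5. Proofs of the main results

The curve $X_{\Gamma_2}$ is the $\lambda$-line, with cusps $0,1,\infty$. For an epimorphism $\chi\colon\Gamma_2\to\mathbb Z$, the subgroup $\chi^{-1}(n\mathbb Z)$ corresponds to the Fermat quotient
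$$w^n=\lambda^a(1-\lambda)^b, \tag{7}$$
where $a,b$ are the values of $\chi$ on loops about 0 and 1. The function $w$ has degree at most $|a|+|b|$.

### Two families of examples

*Family E* (compare [D2]). Let $\mathfrak m\ni\Phi_6$ be maximal, and put $A=M/(\Phi_6,\mathfrak m^n)M$. Then $H(A)\supset G_6$, so the genus is at most 1. The intersection of these groups over $n$ is the kernel of reduction modulo $\Phi_6$, which has infinite index by Lemma 9. So infinitely many of them are distinct. If the residue characteristic is at least 7, the three orders defining $\theta$ are $3,2,6$, and (3) gives genus exactly 1.

*Family F.* Let $\mathfrak m=(p,t-1)$, $A=\Lambda/(p^n,(t-1)^2)$ and $e=(0,1)$. Then $H(A)$ contains $\sigma_1$ and $G_2'$. So its image in $\Gamma$ contains $\ker\chi$, where $\chi(\sigma_1^2)=0$ and $\chi(\sigma_2^2)=1$. For this $\chi$ the curves (7) are rational, so the genus is 0. The least positive power of $t$ in $H(A)$ is $t^{p^n}$, so these groups are distinct.

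### Proof of Theorem B

Let $H$ be cofinite. By Proposition 10(a), the image of $V_0$ in $A(H)$ is finite. Hence $A(H)/T(H)$ is the torsion-free quotient of the coinvariants $(M/V_0)_H$. Since $G$ acts on $M/V_0$ through a finite group, there are finitely many possibilities.

Now fix $\gamma$ and enumerate the flat subgroups as $L_1,L_2,\dots$. There is an $r$ such that, for every saturated cofinite $H$ of gonality at most $\gamma$, the group $c(H)$ contains one of $L_1,\dots,L_r$. Otherwise we could choose $H_i$ whose image contains none of $L_1,\dots,L_i$, contradicting Proposition 7(a).

Apply Proposition 10(b) or (c) to each of $L_1,\dots,L_r$, and let $J$ be the intersection of the resulting ideals. We obtain $V(H)\supset\delta JV_0$, with $\delta=\Phi_6$ in case (b) and $\delta=\Phi_2$ in case (c). Case (c) also gives the index condition in (F).

*The index condition in (E).* Let $R$ be the normal closure of $t^{-6}\sigma_1^6$ in $G$, so that $c(R)=\Gamma_6$. The matrix $\sigma_1^6-q^6=[6](\sigma_1-q)$ maps $M$ into $\Phi_6WM$. So $R$ acts trivially on $M/\Phi_6WM$. There is an embedding
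$$M/\Phi_6V_0\hookrightarrow M/\Phi_6WM\times\prod_{N=2}^5M/\Phi_NM.$$
Together with (∗), it shows that $R$ acts on $M/\Phi_6JV_0$ through a finite group. In case (b), the kernel of this action lies in $H$, because $H$ is saturated.

*The torsion bounds.* Multiplication by $\delta$ on $A(H)$ factors through $(M/JV_0)_H$. Hence
$$|\delta T(H)|\le|\operatorname{Tors}(M/JV_0)_H|.$$
The right side is bounded, because $M/JV_0$ is a finitely generated abelian group on which $G$ acts through a finite group.

*The converse.* In case (E), let $L=\Gamma_6$ and $K=c(H)$. In case (F), let $L=\ker\chi$ and $K=c(H)\cap\Gamma_2$. Then $[KL:K]\le C$. The curve $X_{KL}$ either has genus at most 1 or is a curve (7). So the gonality of $H$ is at most $2C$ or $(|a|+|b|)C$.

*Both alternatives are needed.* Take either family with $n=1$ and residue characteristic $p\ge7$, and put $H=H(A)$. The localization $(M/V_0)_{\mathfrak m}$ is cyclic in Family E and is killed by $t-1$ in Family F. In neither case does it surject onto $A$. Hence $T(H)_{\mathfrak m}\ne0$. It follows that $|(t-1)T(H)|\ge p$ in Family E, and $|(t^2+t+1)T(H)|\ge p$ in Family F. ∎

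### Proof of Theorem A

By Theorem B, the kernel of $M\to A$ contains $(t^3-1)JV_0$, with $J$ depending only on $\gamma$. Since $t^3-1$ is invertible on $A$, the kernel contains $JV_0$. So $H(A)$ contains the kernel of the action of $G$ on $M/JV_0$. This is a fixed subgroup of finite index, and it has finitely many overgroups. Families E and F prove sharpness. ∎

### Proof of Theorem C

(1) If no such constant exists, there are saturated cofinite $H_i$ of genus at least 2 with $\bar\theta(c(H_i))\to0$. By Proposition 7(b), some $c(H_i)$ contains a subgroup $L$ with $\bar\theta(L)\ge0$. This contradicts Lemma 4(b).

So for fixed $g\ge2$ there are finitely many possible groups $K=c(H)$. For each $K$, Proposition 10(a) shows that all saturated $H$ with $c(H)=K$ contain one finite-index subgroup of $G$. This gives finiteness. Families F and E give infinitely many subgroups of genus 0 and 1.

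(2) Suppose there are infinitely many distinct exceptions $H_i=H(A_i)$. By (3), $\bar\theta(c(H_i))\ge-2/(84+\varepsilon)$. By Proposition 7(b), we may assume that all $c(H_i)$ contain one thick $L$ with $\bar\theta(L)>-1/42$.

We claim that $r_N(L)\ge2$ for $N=3,4,5$. Suppose instead that the span $\ell$ of $d(L\cap\Gamma_N)$ has dimension at most 1. For $x\in L$ and $z\in N(L)\cap\Gamma_N$,
$$(x-1)\,d(z)=d(xzx^{-1}z^{-1})\in\ell.$$
These vectors $d(z)$ span $\mathfrak h$. A nontrivial rotation $x$ has $\operatorname{rank}(x-1)=2$, so $L$ acts trivially on $\mathfrak h$. Thus $L$ and its conjugates are scalar modulo $\Phi_N$. For each conjugate, the three orders defining $\theta$ are therefore $3$, $2$ and at least $3$.

The third order can be finite for $gLg^{-1}$ only if $g\ell=\mathbb R\,d(\sigma_1^N)$. By irreducibility, the orbit of a line in $\mathfrak h$ has at least three elements. So this happens for at most a third of the conjugates. Hence
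$$\bar\theta(L)\le-\tfrac16+\tfrac19<-\tfrac1{42},$$
a contradiction. This proves the claim.

By (6) and Lemma 6, $V_L\supset J(t^3-1)^m\Phi_3\Phi_4\Phi_5M$ for some $m$ and some ideal $J$ of finite index. So $J\Phi_3\Phi_4\Phi_5$ annihilates every $A_i$. By (∗), all $H_i$ then contain one finite-index subgroup of $G$. This is impossible, since they are distinct.

For optimality, take $A=M/\mathfrak mM$ with $\mathfrak m\ni\Phi_7$ maximal. Then $t^3-1\notin\mathfrak m$. The group $c(H(A))$ is normal, with orders $3,2,7$, so (3) gives $\mu=84(g-1)$. The intersection of the groups $H(A)$ over all such $\mathfrak m$ is the kernel of reduction modulo $\Phi_7$. It has infinite index by Lemma 5, so there are infinitely many of them. ∎

### Proof of Corollary D

The projection $U\to B^\circ$ is a fibre bundle with aspherical base. The fundamental group of its fibre is the free group $F_3$, on which $\pi_1(U)$ acts through $\mathbb B_3\cdot\operatorname{Inn}F_3$.

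The induced action on $(F_3\cap\ker\varphi)^{\rm ab}\cong M$ is through $G$ [U1, §2.2]. Let $H\subset G$ be the image of $\ker\varphi$. The group $\ker\varphi$ surjects onto the free group $\pi_1(B^\circ)$. So the five-term homology sequence gives an exact sequence of $\Lambda$-modules
$$0\to A(H)\to(\ker\varphi)^{\rm ab}\to H_1(B^\circ;\mathbb Z)\to0.$$
The last term is torsion-free, so $T=T(H)$.

The group $c(H)$ is the projective monodromy group of the elliptic fibration $w^2=F(y)$. Since $j$ is nonconstant, this group has finite index, and $j$ lifts to a nonconstant map $B\to X_{c(H)}$. So the gonality of $H$ is at most that of $B$. Theorem B, applied to the saturation of $H$, finishes the proof. ∎
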